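\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\newtheorem*{limitagain}{Theorem~\ref{thm:limit}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}:}

\title{Deterministic MST in Constant Rounds of Congested Clique\\ with a Subquadratic Number of Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a \emph{deterministic} Congested Clique algorithm for the Minimum Spanning Tree problem (MST) that runs in $O(1)$ rounds and sends $O(\min\{m,n^{1.94}\})$ messages on a graph with $n$ vertices and $m$ edges. The bound counts every message, including those spent on routing.

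Nowicki [STOC'21] gave a deterministic $O(1)$ round algorithm that sends $O(m)$ messages on top of a routing protocol that costs $\Theta(n^2)$. Fast algorithms with $o(m)$ messages were known only with randomization. To our knowledge, no deterministic algorithm with $o(n^2)$ bits of communication was known even for connectivity, and even with polynomially many rounds.

The main tool is an identity that lets the vertices count the edges between two arbitrary vertex sets, although each vertex receives polynomially fewer bits than it takes to describe the sets. We also prove that identities of this kind cannot bring the communication below $\Omega(n^{3/2})$ bits.
\end{abstract}

\section{Introduction and related work}

This paper shows that a minimum spanning tree can be found deterministically, in a constant number of rounds of Congested Clique, with polynomially less communication than the size of the adjacency matrix.

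In the \emph{Minimum Spanning Tree problem} (MST) we are given a connected weighted graph $G=(V,E)$ with $n$ vertices and $m$ edges, and we look for a spanning tree of least total weight. We solve the more general \emph{Minimum Spanning Forest problem}, which asks for such a tree in every connected component.

\subsection{Congested Clique model}

The model is due to Lotker et al.~\cite{LPPP}. Its processors are the vertices $V=\{1,\dots,n\}$, and each of them starts with its incident edges and their weights. In one synchronous round, a vertex may send a separate message to each other vertex. A message holds one \emph{word}, that is, $O(\log n)$ bits. Vertex $1$ serves as the \emph{coordinator}. At the end, each vertex has to know which of its edges belong to the output.

Weights are integers of $O(\log n)$ bits. The \emph{key} of an edge $\{u,v\}$ with $u<v$ and weight $w$ is the triple $(w,u,v)$, encoded in lexicographic order as a nonnegative integer below $n^{O(1)}$. We compare edges by keys, so the minimum spanning forest is unique; we denote it by $T$. We assume that $n$ exceeds a suitable constant.

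\paragraph{Counting messages}
The message complexity of an algorithm is the worst-case total number of messages that it sends. As usual in this model, vertices address each other by identifier (the $\mathrm{KT}_1$ assumption). Without this assumption $\Omega(m)$ messages are necessary, even with randomization~\cite{HPPSS}.

\subsection{Minimum Spanning Tree problem in Congested Clique}

\paragraph{Rounds}
The deterministic algorithm of Lotker et al.~\cite{LPPP} takes $O(\log\log n)$ rounds. Randomized algorithms lowered this to $O(\log\log\log n)$~\cite{HPPSS}, $O(\log^* n)$~\cite{GP} and $O(1)$~\cite{JN}. Building on Korhonen's sparsification~\cite{Kor}, Nowicki~\cite{Now} obtained $O(1)$ rounds deterministically. His algorithm has communication $O(m)$, if one does not count the $\Theta(n^2)$ messages of Lenzen's routing protocol~\cite{Len}.

\paragraph{Messages}
Randomized algorithms can send far fewer than $m$ messages, thanks to the linear sketches of Ahn, Guha and McGregor~\cite{AGM} and the related technique of King, Kutten and Thorup~\cite{KKT}. Hegeman et al.~\cite{HPPSS} achieved $\widetilde O(n)$ messages in polylogarithmically many rounds. Pemmaraju and Sardeshmukh~\cite{PS} achieved $\widetilde O(n^{1+\varepsilon}/\varepsilon)$ messages in $O(\log^* n/\varepsilon)$ rounds.

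Much less is known without randomness. The algorithm of Montealegre and Todinca~\cite{MT} uses short broadcasts, but each of them has to reach all $n$ vertices. If every vertex sends a single message to a referee, the best known deterministic bound for connected components is $n/3+O(\log n)$ bits per vertex, due to Holm and Lolck~\cite{HL}, and the best known lower bound is $\Omega(n^{1/3})$, due to Robinson and Tan~\cite{RT}. We are not aware of any earlier deterministic algorithm that decides connectivity with $o(n^2)$ bits in polynomially many rounds.

\section{Our results}

Our main result strengthens the theorem of Nowicki~\cite{Now}.

\begin{theorem}\label{thm:main}
There is a deterministic Congested Clique algorithm that computes the minimum spanning forest in $O(1)$ rounds and sends $O(n+\min\{m,n^{1.94}\})$ messages, routing included.
\end{theorem}

For a connected graph the bound is $O(\min\{m,n^{1.94}\})$. The algorithm is interactive, so it does not change the bounds for a single message to a referee.

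The difficulty is already present in the following task. The coordinator knows a set $C$ of about $n/2$ vertices and wants to know whether any edge leaves $C$. Describing $C$ to every vertex costs $\Theta(n^2)$ bits, and so does collecting the graph. Our algorithm does neither. For vectors $x,y\in\{0,1\}^V$ it gives each vertex a \emph{label} of $O(n^{0.94})$ words, such that for every pair $u,v$
\[
x_uy_v=(\text{an integer that $u$ can compute})+(\text{an integer that $v$ can compute}).
\]
Each vertex adds up its integers over its incident edges. The grand total is the exact number of edges between the supports of $x$ and $y$, when these are disjoint. We call such a representation a \emph{splitting}.

\begin{remark}
The construction of the splitting borrows from private information retrieval and from protocols with simultaneous messages. There, too, a vector is encoded as a low degree polynomial and a player holds local information about that polynomial~\cite{BGKL,BIM,WY}. Assigning each term of an expansion to the side on which its degree is small also appears in~\cite{BGKL,CLP}. Cancellation between the endpoints of an edge is the idea behind~\cite{AGM}. As far as we know, the splitting itself is new.
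\end{remark}

The ideal result would be a deterministic algorithm with $\widetilde O(n)$ messages. We neither obtain one nor rule one out, and we do not claim that the exponent $1.94$ is optimal. We do prove that no splitting leads to such an algorithm, whatever the labels are.

\begin{theorem}\label{thm:limit}
Suppose that each $u\in V$ has labels $\ell_u(x,y)$ and $\ell'_u(x,y)$, which are bit strings of lengths independent of $x,y$. Suppose that some integer-valued functions $f_{u,v},g_{u,v}$ satisfy
\[
x_uy_v=f_{u,v}(\ell_u(x,y))+g_{u,v}(\ell'_v(x,y))
\]
for all $u,v\in V$ and $x,y\in\{0,1\}^V$. Then the total length of the labels is $\Omega(n^{3/2})$.
\end{theorem}

\subsection{Structure of the remaining part of this paper}

Section~\ref{sec:routing} removes the overhead of routing, which settles the case of sparse graphs. Section~\ref{sec:split} constructs the splitting. Section~\ref{sec:mst} combines the two to prove Theorem~\ref{thm:main}, and Section~\ref{sec:limit} proves Theorem~\ref{thm:limit}.

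\section{Deterministic routing with few messages}\label{sec:routing}

We use two published results.

\begin{fact}[Lenzen~\cite{Len}]\label{fact:lenzen}
In a Congested Clique with $P$ processors, suppose that each processor is the source and the destination of $O(P)$ messages of $O(\log P)$ bits. Then all messages can be delivered deterministically in $O(1)$ rounds.
\end{fact}

\begin{fact}[Nowicki~\cite{Now}]\label{fact:nowicki}
The MST of a connected graph with $n$ vertices and $m$ edges can be computed deterministically in $O(1)$ rounds of the Massively Parallel Computation (MPC) model, with $O(n)$ words of memory per machine and $O(m)$ words in total.
\end{fact}

In the setting of Fact~\ref{fact:nowicki}, the edges are spread over $O(1+m/n)$ machines. In each round a machine sends and receives $O(n)$ words, with no limit for a single pair of machines.

\begin{lemma}\label{lem:routing}
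Suppose that each vertex is the source and the destination of $O(n)$ words, and that there are $M$ words in total. Then all words can be delivered deterministically in $O(1)$ rounds with $O(M+n)$ messages.
\end{lemma}

\begin{proof}
The vertices report their numbers of outgoing words to the coordinator, which returns $M$ and the prefix sums. This numbers the words by $0,\dots,M-1$ so that the words of each source form an interval. If $M>n^2$, we apply Fact~\ref{fact:lenzen} directly. Otherwise let $P=\lceil M/n\rceil\le n$, and call the first $P$ vertices \emph{hubs}. In this proof we index vertices from $0$.

\emph{From sources to hubs.} Word $r$ goes through vertex $r\bmod n$ to hub $\lfloor r/n\rfloor$. Every link carries $O(1)$ words.

\emph{Renumbering.} Each hub sends a count to each destination for which it holds at least one word. Each destination reports its total to the coordinator, receives a prefix sum, and returns an offset to each hub that contacted it. Now the words have new numbers $0,\dots,M-1$, and the words of each destination form an interval. This takes $O(M+n)$ messages.

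\emph{Between hubs.} The word with new number $r$ has to reach hub $\lfloor r/n\rfloor$, so each hub sends and receives at most $n$ words. Let $B=\lceil n/P\rceil$. Cut the traffic of each ordered pair of hubs into packets of $B$ words, and pad the last packet. Each hub is then the source and the destination of at most $2P$ packets. If $P>1$, we route the packets by parallel copies of Fact~\ref{fact:lenzen} on the hubs, one copy for each piece of $\lceil\log P\rceil$ bits of a packet. This takes $O(1)$ steps, in each of which every hub sends $B$ words to every other hub.

To carry out one step, send the $r$th word from hub $i$ to hub $j$, where $0\le r<B$, through the vertex
\[
\bigl(((i+j)\bmod P)\cdot B+r\bigr)\bmod n .
\]
Since $PB\le 2n$, each link carries at most two words on each of the two hops. The step uses $O(P^2B)=O(M+n)$ messages.

\emph{From hubs to destinations.} The word with new number $r$ goes through vertex $r\bmod n$ to its destination. Again every link carries $O(1)$ words.
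\end{proof}

\begin{corollary}\label{cor:sparse}
Let $E_0\subseteq E$, and suppose that each vertex knows its edges in $E_0$. The coordinator can learn the minimum spanning forest of $(V,E_0)$ deterministically in $O(1)$ rounds with $O(|E_0|+n)$ messages.
\end{corollary}

\begin{proof}
Add a virtual vertex and join it to all of $V$ by edges heavier than all others. The MST of this connected graph, without the added edges, is the required forest. Let each vertex simulate $O(1)$ machines of Fact~\ref{fact:nowicki}. Prefix sums, computed by the coordinator, assign the edges to machines. Lemma~\ref{lem:routing} delivers the input, the communication of each MPC round, and the output.
\end{proof}

\section{Deterministic counting of edges via splitting}\label{sec:split}

This section proves the following lemma. It does not refer to the graph at all.

\begin{lemma}\label{lem:split}
There are sets $B_u\subseteq V$ of size $O(n^{0.9183})$, row labels $\alpha_u(y)$ of $O(n^{0.9372})$ words, column labels $\beta_v(x,y)$ of $O(n^{0.8782})$ words, and functions $f_{u,v},g_{u,v}$, such that for all $u,v\in V$ and $x,y\in\{0,1\}^V$
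\[
x_uy_v=f_{u,v}\bigl(x|_{B_u},\alpha_u(y)\bigr)+g_{u,v}\bigl(\beta_v(x,y)\bigr).
\]
Both summands are integers of absolute value $n^{O(1)}$. The sets, labels and functions are computable in polynomial time.
\end{lemma}

The starting point is summation by parts on two points. For functions $x,Y$ on $\{0,1\}$ and $z\in\{0,1\}$,
\[
x(z)\bigl(Y(1)-Y(0)\bigr)=\bigl(x(0)Y(1)-x(1)Y(0)\bigr)+\bigl(x(1)-x(0)\bigr)Y(z).
\]
The first summand does not depend on $z$, and the second reads $Y$ only at $z$. We apply this identity in many coordinates at once. Every resulting term either ignores many coordinates of $z$, or reads $Y$ only close to $z$. In both cases little information is needed to evaluate it.

\subsection{Expanding a product}

Let $k$ be the smallest multiple of $75$ with $2^k\ge n$, so that $2^k=\Theta(n)$. Put
\[
D=k/3,\qquad s=0.28\,k,\qquad\text{so that}\qquad D-s=0.16\,D .
\]
We write $[\,\cdot\,]$ for the indicator of a condition, and distance means Hamming distance.

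\paragraph{Encoding $x$}
Assign distinct points $p_u\in\{0,1\}^k$ to the vertices. We view $x$ as a function on $\{0,1\}^k$, with $x(p_u)=x_u$ and with value $0$ at unused points.

\paragraph{Encoding $y$}
Partition $V$ into $\lceil n/\binom kD\rceil$ blocks of size at most $\binom kD$. Within each block, assign distinct $D$-element sets $I_v\subseteq\{1,\dots,k\}$ to the vertices. For a block $K$ let
\[
Y_K(z)=\sum_{v\in K}y_v\prod_{i\in I_v}z_i .
\]
The points, blocks and sets depend only on $n$, so all vertices know them.

\medskip
Fix a vertex $v$ in a block $K$, and write $I=I_v$ and $Y=Y_K$. For $z\in\{0,1\}^k$, let $Q(z)$ be the set of points that agree with $z$ outside $I$. For $J\subseteq I$ define
\begin{equation}\label{eq:term}
S_{v,J}(z)=\sum_{a,b\in Q(z)}x(a)\,Y(b)\prod_{i\in J}(b_i-a_i)\prod_{i\in I\setminus J}(2a_i-1)[b_i=z_i].
\end{equation}

\begin{fact}\label{fact:expand}
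For every $z\in\{0,1\}^k$ we have $x(z)\,y_v=\sum_{J\subseteq I}S_{v,J}(z)$.
\end{fact}

\begin{proof}
We first observe that
\[
x(z)=\sum_{a\in Q(z)}x(a)\prod_{i\in I}[a_i=z_i],
\qquad
y_v=\sum_{b\in Q(z)}Y(b)\prod_{i\in I}(2b_i-1).
\]
The first equality is immediate. For the second, the monomial of $v$ contributes $y_v$. Any other monomial of $Y$ has $D$ variables, so it misses some $i\in I$, and its contributions for $b_i=0$ and $b_i=1$ cancel.

Next, any three bits $a_i,b_i,z_i$ satisfy
\begin{equation}\label{eq:bits}
[a_i=z_i](2b_i-1)=(b_i-a_i)+(2a_i-1)[b_i=z_i].
\end{equation}
This is clear if $a_i=b_i$. Otherwise $2b_i-1=b_i-a_i=-(2a_i-1)$ and $[a_i=z_i]=1-[b_i=z_i]$, which again gives~\eqref{eq:bits}.

Multiply the two sums, substitute~\eqref{eq:bits} for every $i\in I$, and expand. The terms in which the first summand of~\eqref{eq:bits} is chosen exactly for $i\in J$ add up to $S_{v,J}(z)$.
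\end{proof}

\begin{fact}\label{fact:local}
The value $S_{v,J}(z)$ is determined by the values of $x$ within distance $D$ of $z$ and the values of $Y$ within distance $|J|$ of $z$. As a function of $z$, it does not depend on the coordinates in $J$.
\end{fact}

\begin{proof}
In~\eqref{eq:term}, the point $a$ differs from $z$ only inside $I$. In every nonzero summand, $b$ differs from $z$ only inside $J$. The point $z$ enters~\eqref{eq:term} only through $Q(z)$, which depends on the coordinates outside $I$, and through the indicators for $i\in I\setminus J$.
\end{proof}

\subsection{Obtaining short labels}

We now prove Lemma~\ref{lem:split}. Set
\[
f_{u,v}=\sum_{J\subseteq I_v,\ |J|\le s}S_{v,J}(p_u),
\qquad
g_{u,v}=\sum_{J\subseteq I_v,\ |J|> s}S_{v,J}(p_u).
\]
By Fact~\ref{fact:expand}, $f_{u,v}+g_{u,v}=x_uy_v$. It remains to give short labels that determine the two sums.

Let $h$ be the binary entropy function. We use the standard bounds $\sum_{j\le\lambda N}\binom Nj\le 2^{h(\lambda)N}$ for $\lambda\le1/2$ and $\binom kD\ge 2^{h(1/3)k}/(k+1)$, together with
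\[
0.91829<h(1/3)<0.9183,\qquad h(0.28)<0.85546,\qquad h(0.16)<0.6344 .
\]

\paragraph{Row labels}
Let $B_u$ be the set of vertices whose points lie within distance $D$ of $p_u$. Then $|B_u|\le 2^{h(1/3)k}=O(n^{0.9183})$. Let $\alpha_u(y)$ list, for every block $K$, the values of $Y_K$ within distance $s$ of $p_u$. By Fact~\ref{fact:local}, $x|_{B_u}$ and $\alpha_u(y)$ determine $f_{u,v}$ for every $v$. There are $O(n^{1-0.91829}\log n)$ blocks, and each contributes at most $2^{h(0.28)k}=O(n^{0.85546})$ values. Hence $\alpha_u(y)$ has $O(n^{0.9372})$ entries.

\paragraph{Column labels}
Write the function $z\mapsto\sum_{|J|>s}S_{v,J}(z)$ as a multilinear polynomial with integer coefficients. By Fact~\ref{fact:local}, the polynomial of $S_{v,J}$ has no variable from $J$. So every monomial of the sum has fewer than $D-s$ variables from $I_v$. Let $\beta_v(x,y)$ list the coefficients of all such monomials. Their number is at most
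\[
2^{k-D}\sum_{j<D-s}\binom Dj\le 2^{k-D+h(0.16)D}=O(n^{0.8782}).
\]
Evaluating the polynomial at $p_u$ gives $g_{u,v}$, for every $u$.

\paragraph{Size of the numbers}
We have $|Y_K(z)|\le n$ and $|S_{v,J}(z)|\le 4^Dn$, so $|f_{u,v}|,|g_{u,v}|\le 8^Dn$. A multilinear coefficient is a signed sum of at most $2^k$ values of the function, so it is at most $2^k8^Dn$ in absolute value. Thus every number fits in $O(1)$ words. Every sum above has $2^{O(k)}=n^{O(1)}$ terms, so the computation takes polynomial time. This proves Lemma~\ref{lem:split}.\qed

\begin{corollary}\label{cor:count}
Let $x,y$ be the indicators of disjoint sets $X,X'\subseteq V$. Suppose that each vertex $w$ knows $x|_{B_w}$, $\alpha_w(y)$ and $\beta_w(x,y)$. For any threshold $\tau$, each vertex can compute locally an integer of $O(1)$ words, such that these integers add up to the number of edges between $X$ and $X'$ with key at most $\tau$.
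\end{corollary}

\begin{proof}
Vertex $w$ adds up $f_{w,w'}+g_{w',w}$ over its edges $\{w,w'\}$ with key at most $\tau$. Both endpoints of an edge know its key. So such an edge $\{u,v\}$ contributes
\[
(f_{u,v}+g_{u,v})+(f_{v,u}+g_{v,u})=x_uy_v+x_vy_u
\]
to the total. This is $1$ if the edge joins $X$ and $X'$, and $0$ otherwise.
\end{proof}

\section{The algorithm for the Minimum Spanning Tree problem}\label{sec:mst}

\begin{mainagain}
There is a deterministic Congested Clique algorithm that computes the minimum spanning forest in $O(1)$ rounds and sends $O(n+\min\{m,n^{1.94}\})$ messages, routing included.
\end{mainagain}

The coordinator maintains a set of edges of $T$, initially empty. We call the components of this set \emph{fragments}. Each fragment is either \emph{active} or \emph{finished}, and a finished fragment is a connected component of $G$. Initially all fragments are active.

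The algorithm first uses the lightest edges of every vertex to reduce the number of active fragments to $n^{0.06}$. It then merges these fragments in a constant number of phases, using Corollary~\ref{cor:count} to find the edges between them.

\subsection{A technique for merging fragments}

For an active fragment $C$, order the fragments adjacent to $C$ by the lightest edge that joins them to $C$. Call these lightest edges \emph{$\mu$-near} for the first $\mu$ fragments in the order, or for all of them if there are fewer. The next lemma is essentially due to Lotker et al.~\cite{LPPP}.

\begin{lemma}\label{lem:merge}
Suppose that there are $q$ active fragments, and that the coordinator knows a set $E'\subseteq E$ containing every $\mu$-near edge that belongs to $T$. Then the coordinator can locally extend its set of edges of $T$ so that at most $q/(\mu+1)$ fragments remain active.
\end{lemma}

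\begin{proof}
Call the $q$ given fragments \emph{old}. As long as some current fragment $X$ consists of at most $\mu$ old ones and has an outgoing edge in $E'$, the coordinator adds the lightest such edge.

Consider any current fragment $X$ that consists of at most $\mu$ old ones and has an outgoing edge in $G$. Let $e$ be the lightest such edge, and let it join old fragments $C\subseteq X$ and $C'$. By the cut property, $e\in T$. Also, $e$ is the lightest edge between $C$ and $C'$. Every fragment that precedes $C'$ in the order of $C$ lies inside $X$, so there are at most $\mu-1$ of them. Hence $e$ is $\mu$-near, and $e\in E'$.

It follows that every added edge belongs to $T$. It also follows that, when the process stops, each fragment made of at most $\mu$ old ones is a component of $G$. The coordinator marks those fragments as finished.
\end{proof}

To find near edges we use a standard selector based on remainders (see~\cite{EGH}).

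\begin{lemma}\label{lem:selector}
For $q\le n$ and $1\le\mu\le n$ there is an explicit family $\mathcal Z$ of $O(\mu^2\log^3 n)$ subsets of $\{0,\dots,q-1\}$ with the following property. For every element $j$ and every set $R$ of at most $\mu$ other elements, some $Z\in\mathcal Z$ contains $j$ and is disjoint from $R$.
\end{lemma}

\begin{proof}
Let $L=\lceil\mu\log_2 n\rceil$, and take all residue classes modulo each of the first $L$ primes. There are $O(L^2\log L)$ classes. The positive integer $\prod_{r\in R}|j-r|$ is smaller than $2^L$, so one of these primes does not divide it. The class of $j$ modulo that prime is the required set.
\end{proof}

\subsection{Putting the pieces together}

Let $d=\lceil n^{0.94}\rceil$ and $\mu=\lceil n^{1/3000}\rceil$. For this $\mu$, Lemma~\ref{lem:selector} gives $|\mathcal Z|=O(n^{0.001})$. In each phase the coordinator numbers the active fragments by $0,\dots,q-1$. We then identify a fragment with its number, and write $V_Z$ for the union of the fragments in $Z\in\mathcal Z$. A \emph{query} is a pair $(C,Z)$ of an active fragment $C$ and a set $Z\in\mathcal Z$ with $C\notin Z$. Its \emph{answer} is the lightest edge between $C$ and $V_Z$, if there is one.

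\begin{algorithm}[H]
\caption{MINIMUM SPANNING FOREST}\label{alg:main}
if $m\le nd$, compute $T$ by Corollary~\ref{cor:sparse} and go to line~\ref{line:out}\;
each vertex selects its $d$ lightest edges (all of them, if it has fewer) and notifies their other endpoints\label{line:select}\;
compute the minimum spanning forest $E'$ of the selected edges by Corollary~\ref{cor:sparse}\;
apply Lemma~\ref{lem:merge} to $E'$ with parameter $d$\label{line:first}\;
\For{$180$ phases}{
  find the answers to all queries $(C,Z)$\label{line:query}\;
  apply Lemma~\ref{lem:merge} to the set of answers with parameter $\mu$\;
}
send each edge of $T$ to its endpoints\label{line:out}\;
\end{algorithm}

\begin{lemma}\label{lem:correct}
After line~\ref{line:first} at most $n^{0.06}$ fragments are active. After the last phase the coordinator knows $T$.
\end{lemma}

\begin{proof}
When all fragments are single vertices, the $d$-near edges are exactly the selected ones. By the cycle property, every selected edge of $T$ belongs to $E'$. So Lemma~\ref{lem:merge} applies and leaves at most $n/(d+1)\le n^{0.06}$ active fragments.

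Now consider a phase and an active fragment $C$. Let $C_1,C_2,\dots$ be its adjacent fragments in order, and let $j\le\mu$. By Lemma~\ref{lem:selector}, some $Z$ contains $C_j$ and none of $C,C_1,\dots,C_{j-1}$. The answer to $(C,Z)$ is the lightest edge between $C$ and $C_j$. Thus the answers include all $\mu$-near edges, and Lemma~\ref{lem:merge} applies again.

After $180$ phases at most $n^{0.06}/(\mu+1)^{180}<1$ fragments are active. So every fragment is a component of $G$, spanned by known edges of $T$.
\end{proof}

\subsection{Congested Clique implementation}

The coordinator computes $m$ from the degrees and announces it, using $O(n)$ messages. If $m\le nd$, Corollary~\ref{cor:sparse} uses $O(m+n)$ messages. Otherwise, lines~\ref{line:select}--\ref{line:first} use $O(nd)$ messages. Line~\ref{line:out} uses $O(n)$ messages by Lemma~\ref{lem:routing}. All these steps take $O(1)$ rounds. Together with Lemma~\ref{lem:correct}, the next lemma therefore completes the proof of Theorem~\ref{thm:main}.

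\begin{lemma}
If $q\le n^{0.06}$ fragments are active, line~\ref{line:query} can be executed in $O(1)$ rounds with $O(n^{1.94})$ messages.
\end{lemma}

\begin{proof}
There are at most $q|\mathcal Z|=O(n^{0.061})$ queries. For a query $(C,Z)$ we use Corollary~\ref{cor:count} with the indicators $x=\mathbf 1_C$ and $y=\mathbf 1_{V_Z}$.

\paragraph{Distributing the labels}
The coordinator sends to each vertex the value $q$ and the number of its fragment, with a special symbol for finished fragments. Each vertex forwards this number to the vertices $1,\dots,d$, which we call \emph{helpers}. This takes $O(nd)$ messages, and afterwards every helper knows all active fragments.

Each helper serves at most $\lceil n/d\rceil$ vertices, according to a fixed assignment. For a vertex $w$ that it serves, it prepares:
\begin{itemize}
\item the fragment numbers of the vertices in $B_w$, which determine $\mathbf 1_C|_{B_w}$ for all $C$ at once and take $O(n^{0.9183})$ words;
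\item the label $\alpha_w(\mathbf 1_{V_Z})$ for every $Z$, which takes $O(n^{0.001+0.9372})$ words in total;
\item the label $\beta_w(\mathbf 1_C,\mathbf 1_{V_Z})$ for every query, which takes $O(n^{0.061+0.8782})$ words in total.
\end{itemize}
Thus each vertex has to receive $O(d)$ words, and each helper has to send $O(n)$ words. Lemma~\ref{lem:routing} delivers them in $O(1)$ rounds with $O(nd)$ messages.

\paragraph{Searching for the answers}
As in~\cite{KKT}, we locate the lightest edge by a multiway search over keys. For each query we keep an interval, known to all vertices, that contains the key of the answer if there is one. Initially it is the whole range of keys.

In one step we cut each interval into at most $\lceil\sqrt n\rceil$ parts of nearly equal length, and use their right endpoints as thresholds. There are $O(n^{0.561})\le n$ pairs of a query and a threshold, so each pair gets its own \emph{collector} vertex. For every pair, every vertex sends the integer from Corollary~\ref{cor:count} to the collector. The labels do not depend on the threshold, so no new labels are needed. The collectors send their sums to the coordinator.

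For each query, the coordinator keeps the first part with a positive count. If there is no such part, the query has no answer. The coordinator sends the outcome for the $i$th query to vertex $i$, which forwards it to all vertices.

A step takes $O(1)$ rounds and $O(n^{1.561})$ messages. Keys are bounded by $n^{O(1)}$, so after $O(1)$ steps every remaining interval is a single key. This key names the answer and its weight.
\end{proof}

\section{The limit of the splitting technique}\label{sec:limit}

\begin{limitagain}
If labels $\ell_u(x,y),\ell'_v(x,y)$ of fixed lengths satisfy $x_uy_v=f_{u,v}(\ell_u)+g_{u,v}(\ell'_v)$ for all $u,v\in V$ and $x,y\in\{0,1\}^V$, then their total length is $\Omega(n^{3/2})$ bits.
\end{limitagain}

The proof makes two labels almost independent by conditioning on a few others. This is the correlation rounding technique of Raghavendra and Tan~\cite{RagT}.

\begin{proof}
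Append $x_u$ to $\ell_u$ and $y_v$ to $\ell'_v$. Let $t$ bound the average length of the labels of each of the two kinds. It suffices to show that $t>c\sqrt n$ for some constant $c>0$, so assume that $t\le c\sqrt n$.

Let $x,y$ be uniformly random. Below, $\mathrm H$ and $\mathrm I$ denote entropy and mutual information with respect to this choice. Let $r=\lceil\sqrt n\rceil$, and let $\mathbb E$ denote the average over independent uniform vertices $u,v,v_1,\dots,v_r$. Put $W_i=(\ell'_{v_1},\dots,\ell'_{v_i})$. By the chain rule,
\[
\sum_{i=0}^{r-1}\mathbb E\,\mathrm I(\ell_u;\ell'_{v_{i+1}}\mid W_i)\le\mathbb E\,\mathrm H(\ell_u)\le t .
\]
Hence some $i<r$ satisfies $\mathbb E\,\mathrm I(\ell_u;\ell'_v\mid W_i)\le t/r\le c$. The coordinates of $x$ and $y$ are independent, so also
\[
\mathbb E\bigl[\mathrm I(x_u;W_i)+\mathrm I(y_v;W_i)\bigr]\le \mathbb E\,\mathrm H(W_i)/n\le it/n\le c .
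\]
We can therefore fix all the vertices and condition on a value of $W_i$ so that, in the conditional distribution,
\[
\mathrm I(\ell_u;\ell'_v)+(1-\mathrm H(x_u))+(1-\mathrm H(y_v))\le 2c .
\]
For small enough $c$, Pinsker's inequality has two consequences. First, each of $x_u,y_v$ takes each of its values with probability at least $1/3$. Second, the distribution of $(\ell_u,\ell'_v)$ is at total variation distance less than $1/36$ from the product of its marginals. In particular, this product gives mass less than $1/36$ to pairs of labels that never occur together.

For $a,b\in\{0,1\}$, draw $\lambda_a$ from the distribution of $\ell_u$ given $x_u=a$, and $\lambda'_b$ from the distribution of $\ell'_v$ given $y_v=b$. Make all four draws independent. Each pair $(\lambda_a,\lambda'_b)$ is a pair that never occurs with probability less than $9/36=1/4$. So for some outcome all four pairs occur, and
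\[
f_{u,v}(\lambda_a)+g_{u,v}(\lambda'_b)=ab\qquad\text{for all }a,b\in\{0,1\}.
\]
Adding these four equations with signs $(-1)^{a+b}$ gives $0=1$, a contradiction.
\end{proof}

\end{document}
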